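# A short proof of the classification of isolated singularities for the Chandrasekhar-Hamilton-Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider solutions of $-\Delta u+m|\nabla u|^q-e^u=0$ in a punctured ball of $\mathbb R^N$, where $N\ge3$, $m>0$, $1<q<2$, and $|x|^2e^u$ is bounded. We give a short proof of the classification of their singularities due to Bidaut-Véron and Véron. One Harnack inequality and explicit barriers separate all the cases. The proof also removes the assumption that $u$ is bounded from above when $q\ge\frac N{N-1}$. A reflection then gives the exact rate of the negative singularities without radial symmetry.

**Contents.** 1. Introduction. 2. A priori estimates. 3. Isolated singularities. 4. Isotropy of the negative singularities.

## 1 Introduction

This article concerns the ways in which a solution $u\in C^2(B_\rho\setminus\{0\})$ of the viscous *Chandrasekhar-Hamilton-Jacobi equation*
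$$-\Delta u+m|\nabla u|^q-e^u=0\tag{1.1}$$
can become singular at the origin. We always take $N\ge3$, $m>0$ and $1<q<2$, and we write $(r,\sigma)$ for the spherical coordinates.

Two simpler equations supply the models. The *Chandrasekhar-Emden equation* $-\Delta u=e^u$ has the solutions $2\ln\frac1r+\omega(\sigma)$, where
$$\Delta_g\omega+e^\omega=2(N-2)\quad\text{on }S^{N-1}\tag{1.2}$$
and $\Delta_g$ is the Laplace-Beltrami operator. The *viscous Hamilton-Jacobi equation*
$$L[u]:=-\Delta u+m|\nabla u|^q=0\tag{1.3}$$
has radial solutions which tend to $-\infty$ at $0$. With $\beta=\frac{2-q}{q-1}$, their size is
$$H(r)=\begin{cases}r^{2-N}&\text{if }1<q<\frac N{N-1},\\[1mm]
\frac1{N-2}\left(\frac{N-1}m\right)^{N-1}r^{2-N}\left(\ln\frac1r\right)^{1-N}&\text{if }q=\frac N{N-1},\\[1mm]
\frac1\beta\left(\frac{N-2-\beta}m\right)^{\frac1{q-1}}r^{-\beta}&\text{if }\frac N{N-1}<q<2.\end{cases}\tag{1.4}$$

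For $m=0$, the singularities were classified in [5] under the condition
$$|x|^2e^{u(x)}\le K\quad\text{in }B_\rho\setminus\{0\}.\tag{1.5}$$
Equation (1.3) is studied in [2], the radial solutions of (1.1) in [6], and the equation with the opposite sign of $m$ in [3]. The main result of Bidaut-Véron and Véron on (1.1) for $1<q<2$ is [4, Theorem 1.6]. We prove it in the following form.

**Theorem 1.1.** *Let $N\ge3$ and $1<q<2$, and let $u$ solve (1.1) in $B_\rho\setminus\{0\}$ and satisfy (1.5). Exactly one of the following occurs.*

*(i) Either $u$ extends to a $C^2$ solution in $B_\rho$.*

*(ii) Or $u(r,\cdot)-2\ln\frac1r$ converges in $C^2(S^{N-1})$, as $r\to0$, to a solution $\omega$ of (1.2).*

*(iii) Or $1<q<\frac N{N-1}$ and $|x|^{N-2}u(x)\to\gamma$ as $x\to0$, for some $\gamma<0$. In this case $e^u,|\nabla u|^q\in L^1_{loc}(B_\rho)$ and, with $c_N=(N-2)|S^{N-1}|$,*
$$-\Delta u+m|\nabla u|^q-e^u=c_N\gamma\delta_0\quad\text{in }\mathcal D'(B_\rho).\tag{1.6}$$

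*(iv) Or $\frac N{N-1}<q<2$ and, for some $c_1,c_2>0$,*
$$-c_2|x|^{-\beta}\le u(x)\le-c_1|x|^{-\beta}\quad\text{near }0.$$

*(v) Or $q=\frac N{N-1}$ and, for some $c_3,c_4>0$,*
$$-c_4|x|^{2-N}(-\ln|x|)^{1-N}\le u(x)\le-c_3|x|^{2-N}(-\ln|x|)^{1-N}\quad\text{near }0.$$

In [4], statements (iv) and (v) are proved for solutions assumed to be bounded from above. Here that bound is a conclusion. For radial solutions, [4] sharpens (iv) and (v) to exact limits. One more application of the maximum principle gives these limits for all solutions, which appears to be new.

**Theorem 1.2.** *In cases (iii), (iv) and (v), the oscillation of $u$ on $\partial B_r$ remains bounded as $r\to0$. In cases (iv) and (v),*
$$\lim_{x\to0}\frac{u(x)}{H(|x|)}=-1.\tag{1.7}$$

The proof in [4] rests on an isotropy estimate, obtained from a semigroup representation of solutions in a cylinder. It also uses the Brezis-Lions lemma, estimates in Marcinkiewicz spaces, a case analysis of the oscillations of the spherical average, and separate arguments for the three ranges of $q$. We replace these steps by three observations.

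1. By (1.5), the function $V=1+\ln K-2\ln|x|-u$ is positive. It satisfies *a Harnack inequality whatever the sign of $u$*. So it is enough to estimate $u$ at one point of each sphere.
2. If $|x|^2e^u$ is small on a single sphere, *one explicit barrier* bounds $u$ from above inside that sphere.
3. If $u$ is not bounded from below, *two radial solutions of (1.3)* determine its size, by the same argument for every $q\in(1,2)$.

Several ingredients come from earlier work. The gradient bound of Lemma 2.1 is [4, Corollary 1.2]; we reprove it by Bernstein's method, used for (1.3) by Lions [10]. Treating the gradient term as a drift is the idea of [4, Corollary 1.3], where $u$ has a one-sided bound. The function $V$ appears for another purpose in [4, Proposition 3.6], and comparison with multiples of radial solutions is used in [4, Lemmas 4.6 and 4.7]. The proof of Lemma 2.3 is an instance of Serrin's sweeping method. Section 4 uses Alexandrov's reflection, which was applied to isolated singularities in [7].

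For the convergence in (ii), [4] quotes a theorem of Huang and Takáč [9]. We derive it directly from Simon's gradient inequality, following the scheme of [11] and [9]. That inequality is the only result we quote apart from textbook linear theory. The results of [4] for $q\ge2$ and for exterior domains are not considered here.

## 2 A priori estimates

From now on $u$ is as in Theorem 1.1. We set $r_0=\frac14\min\{1,\rho\}$, $B_r^*=B_r\setminus\{0\}$, and
$$\mu(r)=\min_{|x|=r}u(x),\qquad M(r)=\max_{|x|=r}u(x).$$
The word "bounded" refers to $B^*_{r_0}$. Constants $C$ may depend on $N,m,q,K,\rho$ and $u$.

### 2.1 The gradient estimate and the Harnack inequality

**Lemma 2.1.** *For $0<|x|\le2r_0$ we have $|\nabla u(x)|^{q-1}\le C|x|^{-1}$.*

*Proof.* Let $r=|x_0|\in(0,2r_0]$ and $k=\frac1{q-1}>1$. In $B_{r/2}(x_0)$ put $d(x)=\frac r4-\frac{|x-x_0|^2}r$. Then
$$0<d\le1,\qquad|\nabla d|\le1,\qquad|\Delta d|\le Nd^{-1},\qquad e^u\le Kd^{-2}.$$
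Write $p=|\nabla u|$ and $z=p^2$. It suffices to bound the maximum of $P=d^kp$. If this maximum is positive, it is attained at an interior point, near which $u$ is smooth. There $\ln z+2k\ln d$ is maximal, so $|\nabla z|\le Cz/d$ and $\Delta z\le Cz/d^2$.

Bochner's identity and (1.1) give
$$\tfrac12\Delta z=|D^2u|^2+\nabla u\cdot\nabla\Delta u\ge\tfrac1N(mp^q-e^u)^2-\tfrac{mq}2p^{q-1}|\nabla z|-e^up^2.$$
At the maximum point we therefore have
$$p^{2q}\le C\left(p^{q+1}d^{-1}+p^2d^{-2}+d^{-4}\right).$$
Multiplying by $d^{2qk}=d^{2k+2}$ yields $P^{2q}\le C(P^{q+1}+P^2+1)$. Since $2q>q+1>2$, we get $P\le C$. $\square$

We recall a linear estimate [8, Corollary 8.21 and Theorem 8.32]. Let $w>0$ be a $C^2$ solution of $\Delta w+b\cdot\nabla w+cw=0$ in a domain $G$, with $b,c\in L^\infty(G)$. Then $\max_{G'}(w+|\nabla w|)\le C\min_{G'}w$ for every compact $G'\subset G$, where $C$ depends only on $G$, $G'$ and the bounds on $b,c$.

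**Proposition 2.2.** *The function $V=1+\ln K-2\ln|x|-u\ge1$ satisfies*
$$\max_{|x|=r}\big(V+r|\nabla V|\big)\le C\min_{|x|=r}V\quad\text{for }0<r\le r_0.\tag{2.1}$$

*Proof.* We have $\Delta V=e^u-2(N-2)|x|^{-2}-m|\nabla u|^q$. By Lemma 2.1,
$$|\nabla u|^q\le C|x|^{-1}|\nabla u|\le C\left(|x|^{-1}|\nabla V|+|x|^{-2}\right).$$
Since $V\ge1$ and (1.5) holds, the function $w(y)=V(ry)$ satisfies $|\Delta w|\le C(|\nabla w|+w)$ for $\frac12<|y|<2$. It thus solves a linear equation of the above form, with coefficients bounded independently of $r$. Take $G'=S^{N-1}$. $\square$

### 2.2 An estimate from above

**Lemma 2.3.** *If $M(R)+2\ln R\le-4K-1$ for some $R\in(0,r_0]$, then $u\le-2\ln R$ in $B_R^*$.*

*Proof.* The function $w(y)=u(Ry)+2\ln R$ satisfies
$$-\Delta w\le e^w\le K|y|^{-2}\ \text{ in }B_1^*,\qquad w\le-4K-1\ \text{ on }\partial B_1.$$
Put $Q=|y|^{1/2}(w+4K+|y|^2)$. It suffices to prove that $Q\le0$. We have $Q\le0$ on $\partial B_1$ and $\limsup_{y\to0}Q\le0$. So if $Q$ is positive somewhere, it attains a maximum $\eta>0$ at some $y_0\in B_1^*$. Then
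$$w\le\psi:=-4K-|y|^2+\eta|y|^{-1/2},$$
with equality at $y_0$. Set $s=\eta|y_0|^{-1/2}$. Since $-\Delta|y|^{-1/2}=\frac{2N-5}4|y|^{-5/2}$ and $N\ge3$,
$$2N+\frac s{4|y_0|^2}\le-\Delta\psi(y_0)\le-\Delta w(y_0)\le e^{w(y_0)}\le\frac K{|y_0|^2}.$$
Hence $s\le4K$, so $w(y_0)=\psi(y_0)\le0$. The same chain of inequalities now gives $2N\le1$, a contradiction. $\square$

## 3 Isolated singularities

We treat in turn the solutions which are bounded, those which are not bounded from above, and those which are not bounded from below.

### 3.1 Bounded solutions

The first lemma is classical potential theory. It will also serve for (iii).

**Lemma 3.1.** *Assume that $|u|\le C|x|^{2-N}$ and $|\nabla u|^q\le C|x|^{-s}$ in $B^*_{r_0}$, with $2<s<N$. Then $|x|^{N-2}u(x)$ has a finite limit $\gamma$ at $0$, and (1.6) holds.*

*Proof.* Let $F$ be the Newtonian potential of $(e^u-m|\nabla u|^q)\mathbf 1_{B_{r_0}}$. This density is $O(|x|^{-s})$, so $F=O(|x|^{2-s})$. The function $u-F$ is harmonic in $B^*_{r_0}$ and is $O(|x|^{2-N})$. By Bôcher's theorem [1, Chapter 3], it is the sum of a term $\gamma|x|^{2-N}$ and a function harmonic in $B_{r_0}$. Both claims follow. $\square$

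**Proposition 3.2.** *If $u$ is bounded, then (i) holds.*

*Proof.* Here $V\le C\ln\frac1{|x|}$, so (2.1) gives $|\nabla u|\le C|x|^{-1}\ln\frac1{|x|}$. Since $q<2$, Lemma 3.1 applies with $\gamma=0$. Thus (1.1) holds in $\mathcal D'(B_\rho)$, and $|\nabla u|\in L^p_{loc}(B_\rho)$ for all $p<N$.

The usual bootstrap concludes the proof. If $|\nabla u|\in L^p_{loc}$ with $q<p<qN$, then $u\in W^{2,p/q}_{loc}$. Hence $|\nabla u|\in L^{\tilde p}_{loc}$ with $\frac1{\tilde p}=\frac qp-\frac1N$. Start from $p_0$ with $\max\{q,N(q-1)\}<p_0<N$. Each step lowers $\frac1p$ by at least $\frac1N-\frac{q-1}{p_0}>0$, so we reach $p\ge qN$. Then $u\in W^{2,N}_{loc}$, and one more step gives $u\in W^{2,p}_{loc}$ for all finite $p$. By Schauder theory, $u\in C^2(B_\rho)$. $\square$

### 3.2 Positive singularities

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and scalar product of $L^2(S^{N-1})$. On $X=C^{2,1/2}(S^{N-1})$ consider
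$$J(\phi)=\int_{S^{N-1}}\left(\tfrac12|\nabla_g\phi|^2+2(N-2)\phi-e^\phi\right)dS,\qquad J'(\phi)=-\Delta_g\phi+2(N-2)-e^\phi.$$
The integrand is analytic, and uniformly convex in the gradient. Simon's inequality [11, Theorem 3] therefore applies: *if $\omega\in X$ and $J'(\omega)=0$, there is $\theta\in(0,\frac12)$ such that, for all $\phi$ in a neighbourhood of $\omega$ in $X$,*
$$|J(\phi)-J(\omega)|^{1-\theta}\le C\|J'(\phi)\|.\tag{3.1}$$
By continuity, (3.1) also holds near any $\omega\in X$ with $J'(\omega)\ne0$.

**Proposition 3.3.** *If $u$ is not bounded from above, then (ii) holds.*

*Proof. Step 1: Compactness.* By Lemma 2.3, $M(r)+2\ln r>-4K-1$ for every $r\le r_0$. This bounds $\min_{|x|=r}V$, so $V+|x||\nabla V|\le C$ by (2.1). Hence $v(t,\sigma)=u(e^{-t}\sigma)-2t$ and its first derivatives are bounded for $t\ge-\ln r_0$. With $\delta=2-q>0$, equation (1.1) becomes
$$v_{tt}-(N-2)v_t-J'(v)=f:=me^{-\delta t}\left((v_t+2)^2+|\nabla_gv|^2\right)^{q/2},\tag{3.2}$$
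and $|f|\le Ce^{-\delta t}$. The local $W^{2,p}$ and Schauder estimates bound $v$ in $C^{2,3/4}([t_0,\infty)\times S^{N-1})$ for some $t_0$. In particular $\{v(t)\}_{t\ge t_0}$ is relatively compact in $X$.

*Step 2: The energy.* The bounded function $E=J(v)-\frac12\|v_t\|^2$ satisfies
$$E'=-(N-2)\|v_t\|^2-\langle f,v_t\rangle=-(N-2)\|v_t\|^2+O(e^{-\delta t}).$$
So $\|v_t\|^2$ is integrable and $E$ has a limit $\ell$. As $v_{tt}$ is bounded, $\|v_t\|\to0$, and therefore $J(v(t))\to\ell$. Integrating $E'$ over $(t,\infty)$ gives
$$D(t):=\int_t^\infty\left(\|v_t(s)\|^2+e^{-\delta s}\right)ds\le C\left(|J(v(t))-\ell|+e^{-\delta t}\right).$$
The limit points of $v(t)$ form a compact subset of $X$ on which $J=\ell$. Cover it by finitely many neighbourhoods in which (3.1) holds, and take the smallest $\theta$. For large $t$ we obtain
$$D(t)^{2-2\theta}\le C\left(\|J'(v(t))\|^2+e^{-\delta t}\right).\tag{3.3}$$

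*Step 3: Convergence.* For large integers $n$, put $D_n=D(3n)$ and $d_n=D_n-D_{n+1}\in(0,1)$. The function $w=v_t$ is a weak solution of
$$w_{tt}+\Delta_gw-(N-2)w_t+e^vw=f_t.$$
Test it with $\chi^2w$, where $\chi(t)$ is a cut-off supported in $[3n,3n+3]$ and equal to $1$ on $I_n=[3n+1,3n+2]$. Integrating the term $f_t$ by parts and using Young's inequality, we get
$$\int_{I_n}\|v_{tt}\|^2dt\le C\int_{3n}^{3n+3}\left(\|v_t\|^2+\|f\|^2\right)dt\le Cd_n.$$
By (3.2) it follows that
$$\int_{I_n}\|J'(v)\|^2dt\le Cd_n.\tag{3.4}$$
Integrating (3.3) over $I_n$ now gives $D_{n+1}^{1-\theta}\le C\sqrt{d_n}$. Since $\theta<\frac12$, we also have $D_n^{1-\theta}\le D_{n+1}^{1-\theta}+d_n^{1-\theta}\le C\sqrt{d_n}$. By the concavity of $s\mapsto s^\theta$,
$$\int_{3n}^{3n+3}\|v_t\|\,dt\le\sqrt{3d_n}\le Cd_nD_n^{\theta-1}\le C\left(D_n^\theta-D_{n+1}^\theta\right).$$
The right-hand side is summable. Thus $v(t)$ converges in $L^2(S^{N-1})$, and by compactness in $X$, to some $\omega$. By (3.4), $J'(\omega)=0$, which is (1.2). $\square$

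### 3.3 Negative singularities

We use the following form of the comparison principle. At a local maximum of $w_1-w_2$ the two gradients coincide, so $L[w_1]\ge L[w_2]$ at that point.

Put $a=(N-1)(q-1)$. For $c\ge0$ and $0<R\le r_0$, let $h$ be a radial function with
$$h'(r)=r^{1-N}\left(c+m(q-1)\int_r^Rs^{-a}ds\right)^{-\frac1{q-1}},\qquad0<r<R.\tag{3.5}$$
Then $(r^{N-1}h')'=mr^{N-1}(h')^q$, that is, $L[h]=0$ in $B_R^*$. The cases $a<1$, $a=1$ and $a>1$ correspond to the three lines of (1.4). Computing the integral and applying l'Hospital's rule gives
$$\lim_{r\to0}\frac{-h(r)}{H(r)}=\lambda(c,R)\in(0,\infty),\qquad\text{with }\lambda(c,R)=1\text{ if }q\ge\tfrac N{N-1}.\tag{3.6}$$
In every case $H$ grows at least like a negative power of $r$. Hence $\ln r=o(H(r))$, and (2.1) implies
$$-\mu(r)\le-CM(r)+o(H(r))\quad\text{as }r\to0.\tag{3.7}$$

**Proposition 3.4.** *If $u$ is not bounded from below, there are $c_1,c_2>0$ such that*
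$$-c_2H(|x|)\le u(x)\le-c_1H(|x|)\quad\text{near }0.\tag{3.8}$$
*If moreover $q\ge\frac N{N-1}$, then*
$$\limsup_{r\to0}\frac{-M(r)}{H(r)}\le1\le\liminf_{r\to0}\frac{-\mu(r)}{H(r)}.\tag{3.9}$$

*Proof. Step 1: The estimate from above.* Let $b=\min\{0,\mu(r_0)\}$ and choose $x_0\in B^*_{r_0}$ with $u(x_0)<b$. In (3.5) take $R=r_0$, $c>0$ and $h(r_0)=0$. Since $h(|x_0|)\to0$ as $c\to\infty$, we can fix $c$ so that $u(x_0)-h(|x_0|)<b$.

As $L[u]=e^u>0=L[h]$, the function $u-h$ has no local minimum in $B^*_{r_0}$. If $\mu(r)\ge h(r)$ for some $r<|x_0|$, then $u-h\ge b$ on the boundary of the annulus $\{r<|x|<r_0\}$. The same bound then holds at $x_0$, which is false. Therefore $\mu(r)<h(r)$ for all $r<|x_0|$, and
$$\liminf_{r\to0}\frac{-\mu(r)}{H(r)}\ge\lambda(c,r_0).$$
With (3.6) and (3.7), this proves the right-hand inequalities in (3.8) and (3.9).

*Step 2: The estimate from below.* Fix $\tau>1$ and now take $c=0$ in (3.5). Since $\int_r^Rs^{-a}ds\le(R-r)r^{-a}$,
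$$h'(r)\ge\big(m(q-1)(R-r)\big)^{-\frac1{q-1}}.$$
As $q<2$, this shows that $h(r)\to+\infty$ when $r\to R$. By the same bound and Step 1, we can choose $R$ so small that
$$L[\tau h]=m(\tau^q-\tau)(h')^q>1\ge e^u=L[u]\quad\text{in }B^*_R.$$
Thus $u-\tau h$ has no local maximum in $B_R^*$, and it tends to $-\infty$ as $|x|\to R$. For $r<\frac R2$, its supremum over $\{r\le|x|<R\}$ is consequently attained on $\partial B_r$. This gives
$$M(r)-\tau h(r)\ge M(\tfrac R2)-\tau h(\tfrac R2),\qquad\text{hence}\qquad\limsup_{r\to0}\frac{-M(r)}{H(r)}\le\tau\lambda(0,R).$$
With (3.7), this proves the left-hand inequality in (3.8). If $q\ge\frac N{N-1}$, then $\lambda(0,R)=1$ for every $R$, and letting $\tau\to1$ completes (3.9). $\square$

### 3.4 Proof of Theorem 1.1

If $u$ is bounded, (i) holds by Proposition 3.2. If $u$ is not bounded from above, (ii) holds by Proposition 3.3. Otherwise $u$ is not bounded from below, and (3.8) holds. When $q\ge\frac N{N-1}$, this is (iv) or (v).

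When $q<\frac N{N-1}$, (3.8) gives $V\le C|x|^{2-N}$, so $|\nabla u|\le C|x|^{1-N}$ by (2.1). Lemma 3.1 applies with $s=q(N-1)\in(2,N)$, and $\gamma\le-c_1<0$. The functions $e^u$ and $|\nabla u|^q$ are $O(|x|^{-s})$, hence locally integrable. This is (iii).

The alternatives clearly exclude one another. $\square$

*Remark.* If $u$ is radial, then $\mu=M$ and (3.9) is already (1.7). This recovers the radial refinements (iv') and (v') of [4].

## 4 Isotropy of the negative singularities

*Proof of Theorem 1.2.* By Lemma 2.1 and the mean value theorem, there is $C_0>0$ such that, for $0<|y|\le|x|\le r_0$,
$$m\,\Big||\nabla u(y)|^q-|\nabla u(x)|^q\Big|\le\frac{C_0}{|y|}\,\Big||\nabla u(y)|-|\nabla u(x)|\Big|.\tag{4.1}$$
Put $\kappa=C_0+2$. By (3.8), $e^u$ vanishes at $0$ faster than any power of $|x|$. So there is $A>0$ with $e^{u(y)}\le A|y|^{\kappa-2}$ in $B^*_{r_0}$.

Let $0<|y_0|<|x_0|<r_0$, and let $T$ be the reflection in the hyperplane bisecting the segment $[x_0,y_0]$. The set $\{|Tx|<|x|\}$ is an open half-space which contains $x_0$ and whose closure avoids $0$. Define
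$$W(x)=u(Tx)-u(x)+A|Tx|^\kappa\quad\text{in }\Omega=\{x\in B_{r_0}:0<|Tx|<|x|\}.$$
Suppose that $W$ has a local maximum at $x\in\Omega$, and write $y=Tx$. From $\nabla W(x)=0$ we get $\big||\nabla u(y)|-|\nabla u(x)|\big|\le A\kappa|y|^{\kappa-1}$. Then (1.1) and (4.1) give
$$\Delta W(x)\ge A\kappa(\kappa+N-2-C_0)|y|^{\kappa-2}-e^{u(y)}\ge A(\kappa N-1)|y|^{\kappa-2}>0,$$
which is impossible.

The boundary of $\Omega$ lies in the union of the hyperplane, the sphere $\partial B_{r_0}$ and the point $T(0)$. On the hyperplane, $W\le A$. On the sphere, $W\le A+\sup_{B^*_{r_0}}u-\mu(r_0)$. At $T(0)$, $W$ tends to $-\infty$. Therefore
$$u(y_0)-u(x_0)\le W(x_0)\le A+\sup_{B^*_{r_0}}u-\mu(r_0).$$
This bound is finite and does not depend on $x_0$ or $y_0$. By continuity it also holds when $|y_0|=|x_0|$. Hence $M(r)-\mu(r)\le C$ for $0<r<r_0$, and (1.7) follows from (3.9). $\square$
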